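\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Crowding Screens Activity in the Emptying of a Single File Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-propelled particles that cannot pass each other push on their neighbors, so their escape from a channel does not reduce to a one-body problem. We treat the interacting problem without closure approximations. For $N$ hard active Brownian particles in an unbiased channel of length $L$, long compared with their size and their persistence length $L_p$, we prove that the mean emptying time equals $\sum_{n\le N}L^2/[n\D(n)]$ up to numerical factors, with $\D(n)=D_t+(D_a-D_t)(1+nL_p/L)^{-2/3}$. Here $D_t$ and $D_a$ are the thermal and the active diffusion coefficients. The logarithmic growth found for independent particles is thus interrupted by an $N^{2/3}$ regime. The external force that suppresses upstream escape is proportional to $\D(N)/L$, so that a crowded file loses the advantage of a lone swimmer. For many point-like particles with thermal noise we obtain the exact asymptotic emptying time and upstream fraction, and neither depends on activity.
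\end{abstract}

\maketitle

\section{Introduction}

Microorganisms and artificial swimmers often travel through pores barely wider than their bodies. How fast such a pore empties, and how many swimmers leave it against a flow or a field, are basic questions for filtration and for microfluidics. For passive point-like particles the Reflection Principle gives a complete answer: the unlabeled Single File evolves as a set of independent particles~\cite{Rodenbeck,Ryabov}. If $S_1(t)$ is the survival probability of one particle, the channel is empty at time $t$ with probability
\begin{equation}
[1-S_1(t)]^N .
\label{eq:ind}
\end{equation}
This expression was derived by Locatelli, Baldovin, Orlandini and Pierno~\cite{LBOP} and later tested on colloids~\cite{PRL}.

Reference~\cite{LBOP} also simulated active Brownian particles. With $N=21$, Eq.~(\ref{eq:ind}) was accurate for rapidly rotating particles and showed small deviations for persistent ones, which form clusters. The fraction of particles escaping against a bias collapsed onto a function of the ratio between the external work and a one-particle effective thermal energy, with little difference between $N=1$ and $N=21$.

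Since then, exact first-passage results have been obtained for one active particle~\cite{Malakar,Baouche} and for the crossing of two independent ones~\cite{LDMS}, and the earliest arrival among many interacting particles has been studied~\cite{Bao}. Periodic active files have been examined through simulations and scaling arguments~\cite{Dolai,SRM,Akintunde}. The closest of these works to ours is that of Schiltz-Rouse, Row and Mallory~\cite{SRM}. Their heuristic equation of state, fitted to simulations, implies that the swim pressure per particle decays as the power $-2/3$ of density times persistence length. To our knowledge, no law for the emptying of an interacting active file has been derived.

Here we derive one. We prove upper and lower bounds on the mean emptying time which match up to numerical factors, uniformly in particle number, packing fraction and temperature, for any long channel [Eq.~(\ref{eq:main})]. We then locate the force at which upstream escape is lost [Eq.~(\ref{eq:phi})], and solve exactly the limit of many point-like particles [Eqs.~(\ref{eq:Texact},\ref{eq:phiexact})]. Both Eq.~(\ref{eq:ind}) and the one-particle energy scale turn out to be wrong by arbitrarily large factors in crowded files. All the results are analytical.

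\section{A model for active particles in contact}
\label{sec:model}

We adopt the model of Ref.~\cite{LBOP} with hard-core repulsion. The channel $[0,L]$ holds $N$ particles of length $\sigma\ge0$, with $(N-1)\sigma<L$ and centers $x_1\le\dots\le x_N$. They obey
\begin{equation}
dx_i=(v_a u_i+f)\,dt+\sqrt{2D_t}\,dB_i+d\ell_{i-1}-d\ell_i,\qquad
u_i=\cos\theta_i,\qquad d\theta_i=\sqrt{2D_r}\,dB_i' ,
\label{eq:model}
\end{equation}
where the $B_i,B_i'$ are independent Brownian motions. The drift $f=F_e/\zeta\ge0$ is due to an external force, $\zeta$ is the friction coefficient, and $D_t=k_BT/\zeta$. The athermal case $D_t=0$ is allowed.

The contact impulse $\ell_i$ is continuous and nondecreasing, starts from zero, and grows only while particles $i$ and $i+1$ are both in the channel and $x_{i+1}-x_i=\sigma$. We set $\ell_0=\ell_N=0$. Each particle keeps its own orientation in a collision. Between two exits this is a normally reflected motion in a convex domain, which has a unique solution~\cite{Tanaka}.

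Particle $i$ is removed at the time $t_i$ at which its center reaches an end. For bookkeeping we leave $x_i$ at that end, while $\theta_i$ and $B_i$ keep running. Thus $x_i$ is always nondecreasing in $i$, and the surviving labels form an interval. Our observables are the mean emptying time and twice the fraction of particles leaving upstream,
\begin{equation}
T_1(N)=\av{\max_i t_i},\qquad \phi_l=2\av{N_l}/N ,
\end{equation}
where $N_l$ counts the exits at $x=0$. Unless stated otherwise, the initial positions are uniform among the allowed configurations, and the initial angles are uniform and independent of each other and of the positions.

\subsection{Dilute vs crowded files: a screened diffusion coefficient}

A free particle has persistence length $L_p=v_a/D_r$ and long-time diffusion coefficient $D_a=D_t+v_a^2/2D_r$. A group of $m$ particles in contact has a speed of order $v_a/\sqrt m$ only. With $n$ particles in the channel, such groups are a distance $mL/n$ apart, and they meet before reorienting if $L_p/\sqrt m\gtrsim mL/n$. This suggests $m\sim(nL_p/L)^{2/3}$, as in ballistic aggregation~\cite{CPY} and in agreement with Ref.~\cite{SRM}. We use this argument only to motivate the definitions
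\begin{equation}
\D(n)\equiv D_t+\frac{D_a-D_t}{(1+nL_p/L)^{2/3}},\qquad
\Theta(N)\equiv\sum_{n=1}^N\frac{L^2}{n\,\D(n)} .
\label{eq:D}
\end{equation}

In the derivations we measure lengths in units of $L$ and times in units of $1/D_r$. Then $v_a=\epsilon\equiv L_p/L$ and $D_a=D_t+\epsilon^2/2$. Except in Sec.~\ref{sec:exact} and Appendix~\ref{app:omega}, we assume $0<\epsilon\le1$, and $c,C$ denote positive numerical constants that may change from line to line. For real $n\ge1$, $\D(n)$ decreases, $n\D(n)$ increases, and $D_a\le2n\D(n)$.

We write $a\wedge b=\min(a,b)$, and a hat denotes stopping at the exit, as in $\hat y_i(t)=y_i(t\wedge t_i)$. Equation~(\ref{eq:model}) becomes
\begin{equation}
x_i(t)=x_i(0)+\hat y_i(t)+f\,(t\wedge t_i)+\ell_{i-1}(t)-\ell_i(t),\qquad
y_i(t)\equiv\epsilon\int_0^tu_i\,ds+\sqrt{2D_t}\,B_i(t).
\label{eq:x}
\end{equation}
Since $du_i=-u_i\,dt-\sqrt2\sin\theta_i\,dB_i'$, the processes
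\begin{equation}
M_i(t)\equiv y_i(t)+\epsilon[u_i(t)-u_i(0)]
\label{eq:M}
\end{equation}
are orthogonal martingales, with quadratic variation growing at a rate of at most $4D_a$. In particular $|\av{y_i(S)}|\le2\epsilon$ for every stopping time $S$ of finite mean.

We shall need three properties of the initial state. Its positions are $x_i(0)=(i-1)\sigma+[1-(N-1)\sigma]U_{(i)}$, where the $U_{(i)}$ are ordered uniform variables. If $N_c$ counts the particles initially in $[1/4,3/4]$, then
\begin{equation}
\av{\sum_ix_i(0)}=\frac N2,\qquad
\av{\#\{i:x_i(0)\le a\}}\le2N(a+\sigma),\qquad
\av{N_c}\ge cN\quad\text{for small }\sigma .
\label{eq:init}
\end{equation}
The first follows by symmetry. For the second, either $(N-1)\sigma\le1/2$ and $x_i(0)\ge U_{(i)}/2$, or the count is at most $1+a/\sigma\le2N(a+\sigma)$. For the third, if $(N-1)\sigma\le1/4$, every $U_{(i)}\in[1/3,2/3]$ contributes. Otherwise $N$ is large, and $x_i(0)$ is a convex combination of $(i-1)/(N-1)$ and $U_{(i)}$. For $N/3\le i\le2N/3$ both lie in $[1/4,3/4]$ with probability at least $1/2$, by Chebyshev's inequality.

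\section{Emptying of a crowded channel}

Our main result is the following. \emph{There are numerical constants $\epsilon_0,c,C>0$ such that, if $F_e=0$ and $L_p,\sigma\le\epsilon_0L$, then for every $D_t\ge0$ and every $N$ that fits in the channel}
\begin{equation}
c\,\Theta(N)\le T_1(N)\le C\,\Theta(N).
\label{eq:main}
\end{equation}
\emph{The upper bound holds more generally for $L_p\le L$, any $\sigma$, any bias and any initial state.} We first quantify how the ordering limits the effect of the active forces. We then prove the two bounds and turn to the biased channel.

\subsection{Analytical bound on the work of the active forces}
\label{sec:work}

Because the file is ordered, its displacements have bounded variation as a function of the label. Such a vector cannot align well with independent active forces. Let $|g|$ be the Euclidean norm and $\|g\|=\max_i|g_i|+\sum_i|g_{i+1}-g_i|$. In Appendix~\ref{app:bv} we show that, for independent centered variables $\eta_1,\dots,\eta_n$ with $|\eta_i|\le2$,
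\begin{equation}
\av{\sup_{\|g\|\le60}\left(\epsilon|g\cdot\eta|-\tfrac14|g|^2\right)}\le\frac{Cn\epsilon^2}{(1+n\epsilon)^{2/3}} .
\label{eq:bv}
\end{equation}

Start from any fixed state, in which some particles may already have left. Let $J$ be an interval of at most $n$ labels. The variables $u_i(s)-e^{-s}u_i(0)$ are independent and centered. Hence any random vector $g$ indexed by $J$ with $\|g\|\le60$ satisfies
\begin{equation}
\epsilon\av{|g\cdot u(s)|}\le\tfrac14\av{|g|^2}+C\Lambda(s),\qquad
\Lambda(s)\equiv n[\D(n)+\epsilon e^{-s}],
\label{eq:star}
\end{equation}
however strongly $g$ is correlated with the orientations.

Now let $S\le t$ be a stopping time, with $t$ deterministic. Let $G(s)$ be a continuous adapted vector indexed by $J$ and stopped at $S$, with $G(0)=0$ and $\|G\|\le10$. Suppose that for $s\le s'\le S$
\begin{equation}
\tfrac12|G(s')-G(s)|^2\le\int_s^{s'}[G(r)-G(s)]\cdot d\hat y(r)+nD_t(s'-s).
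\label{eq:hyp}
\end{equation}
We claim that
\begin{equation}
\av{\int_0^SG\cdot d\hat y}\le Cn\,[\D(n)\,t+\epsilon].
\label{eq:work}
\end{equation}

Put $S_i=S\wedge t_i$ and, for integer $j$ and $j\le s\le j+1$, $\Delta_j(s)=G(s)-G(j)$. The set $\{i:S_i>s\}$ is an interval, and restricting a vector to an interval multiplies $\|\cdot\|$ by at most $3$. So Eq.~(\ref{eq:star}) applies to the restricted $\Delta_j(s)$. The Brownian integrals have zero mean, and Eqs.~(\ref{eq:star},\ref{eq:hyp}) give $\sup_s\av{|\Delta_j(s)|^2}\le\frac12\sup_s\av{|\Delta_j(s)|^2}+C\Lambda(j)$. Therefore
\begin{equation}
\av{|\Delta_j(s)|^2}\le C\Lambda(j).
\label{eq:step}
\end{equation}

Next split $G(s)=\Delta_{\lfloor s\rfloor}(s)+\sum_{j+1\le s}\Delta_j(j+1)$. By Eqs.~(\ref{eq:star},\ref{eq:step}), the first part contributes at most $C\int_0^t\Lambda(\lfloor s\rfloor)\,ds$ to Eq.~(\ref{eq:work}). By optional stopping of $M_i$, the second part contributes exactly
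\begin{equation}
\epsilon\sum_{j+1\le t}\sum_{i\in J}
\av{\Delta_{j,i}(j+1)\,\mathbf 1_{S_i>j+1}\,[u_i(j+1)-u_i(S_i)]}.
\end{equation}
The terms with $u_i(j+1)$ are bounded by $C\sum_{j+1\le t}\Lambda(j)$, again by Eqs.~(\ref{eq:star},\ref{eq:step}). In those with $u_i(S_i)$ the sum over $j$ telescopes to a value of $G_i$, so they give at most $10n\epsilon$. This proves Eq.~(\ref{eq:work}).

As a first application take $G=X$, where $X_i(s)=x_i(s)-x_i(0)-f\,(s\wedge t_i)$, and assume $ft\le1$. Since $t_i$ is unimodal in $i$, we have $\|X\|\le7$. In It\^o's formula for $\frac12|X(s')-X(s)|^2$ the impulse $d\ell_i$ has the coefficient $\sigma-[x_{i+1}(s)-x_i(s)]\le0$, so Eq.~(\ref{eq:hyp}) holds with $n=N$. Combining it with Eq.~(\ref{eq:work}), we find
\begin{equation}
\av{|X(S)|^2}\le CN\,[\D(N)\,t+\epsilon].
\label{eq:disp}
\end{equation}

\subsection{Upper bound on the emptying time}
\label{sec:upper}

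A file which remains in the channel must keep exchanging contact impulses, but the total impulse available is limited. Start from any state with $n$ particles inside, and label them $1,\dots,n$. Multiplying Eq.~(\ref{eq:x}) by $i$, summing and averaging, we obtain at all times
\begin{equation}
\av{\sum_i\ell_i(t)}\le(1+2\epsilon)\frac{n(n+1)}2\le3n^2 .
\label{eq:budget}
\end{equation}

We also need the free displacements to be spread out. Let $Y$ be a constant plus a sum, with fixed signs, of the increments of at least $m\ge1$ different $y_i$ over a time step $h$. Appendix~\ref{app:spread} shows that, whatever the state at the beginning of the step,
\begin{equation}
\mathrm{Prob}(|Y|\ge cb)\ge c
\quad\text{if}\quad b=\sqrt{D_th},
\quad\text{or if}\quad b=\epsilon\sqrt{mh}\ \text{ and }\ h\ge1 .
\label{eq:spread}
\end{equation}

Let $S$ be the first time at which at most $3n/4$ particles remain. Suppose first that $n\ge8$, and take an integer $1\le m\le n/8$. Before $S$, all labels in $[n/4,3n/4]$ survive. There are at least $n/4$ values of $k$ such that $k-m+1,\dots,k+m$ lie in this range. For each of them define
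\begin{equation}
Q_k=\sum_{i=k+1}^{k+m}x_i-\sum_{i=k-m+1}^{k}x_i=\sum_{|j|<m}(m-|j|)(x_{k+j+1}-x_{k+j}).
\end{equation}
Then $Q_k\ge0$ and $\sum_kQ_k\le m^2$. Let $Y_k$ be the same signed sum of the increments of the $y_i$ over a step $h$. If the step ends before $S$, the bias cancels and $Y_k=\Delta Q_k-2\Delta\ell_k+\Delta\ell_{k+m}+\Delta\ell_{k-m}$, where $\Delta$ denotes the increment over the step. Hence
\begin{equation}
\Xi\equiv\sum_k\min(|Y_k|,b)\le2m^2+4\sum_i\Delta\ell_i .
\end{equation}

In every step $\Xi\le nb$, and by Eq.~(\ref{eq:spread}) its conditional mean is at least $c_1nb$, with $c_1$ a numerical constant. Sum over the $\nu$ consecutive steps that begin before $S$, first truncating $\nu$ to make it bounded. Using $\Xi\le nb$ for the last step and Eq.~(\ref{eq:budget}) for the impulses, we get
\begin{equation}
c_1nb\av\nu\le2m^2\av\nu+12n^2+nb .
\end{equation}
Set $K=\max(64,4/c_1)$. Whenever $nb\ge Km^2$, it follows that $\av S\le Ch(1+n/b)$. We make three choices.
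\begin{enumerate}
\item[(i)] If $D_t>0$, take $m=1$, $b=K/n$, $h=b^2/D_t$. Then $\av S\le C/D_t$.
\item[(ii)] If $n\epsilon\le K$, take $m=1$, $b=K/n$, $h=b^2/\epsilon^2\ge1$. Then $\av S\le C/\epsilon^2$.
\item[(iii)] If $n\epsilon>K$, take $m=\lfloor(n\epsilon/K)^{2/3}\rfloor$, $h=1$, $b=\epsilon\sqrt m$. Then $\av S\le C(n\epsilon)^{2/3}/\epsilon^2$.
\end{enumerate}
The best of these gives $\av S\le C/\D(n)$.

The same bound holds for $n<8$. In a step without exits, $\sum_ix_i$ changes by $\sum_i\Delta y_i+nfh$, which must then be smaller than $8$ in modulus. By Eq.~(\ref{eq:spread}), each step of a suitable length $C/D_a$ therefore produces an exit with probability at least $c$.

Finally let $n_0=N$ and $n_{j+1}=\lfloor3n_j/4\rfloor$. By the strong Markov property, the mean time spent with a population in $(n_{j+1},n_j]$ is at most $C/\D(n_j)$. Since $n\D(n)$ increases, $1/\D(n_j)\le4\sum_{n_{j+1}<n\le n_j}1/[n\D(n)]$. Summing over $j$ proves the upper bound in Eq.~(\ref{eq:main}). Weighting each stage by $n_j$ also gives
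\begin{equation}
\av{\sum_it_i}\le\frac{CN}{\D(N)} .
\label{eq:res}
\end{equation}

\subsection{Lower bound for the unbiased channel}
\label{sec:lower}

We now set $f=0$. To recover the whole sum $\Theta(N)$ we must show that every halving of the population is slow. This includes the late ones, when the survivors may have atypical positions and orientations. We therefore construct a count of the central particles whose decay can be controlled from every state.

Let $w_i=x_i+\epsilon\hat u_i$, so that $dw_i=d\hat M_i+d\ell_{i-1}-d\ell_i$. This shift is the ``active impulse'' of Ref.~\cite{Fily}. Let $z$ be the Euclidean projection of $w$ onto the cone of nondecreasing vectors, a construction familiar from sticky particle dynamics~\cite{NS}. We use its standard properties~\cite{RWD}:
\begin{equation}
z_i=\max_{j\le i}\min_{l\ge i}\frac{w_j+\dots+w_l}{l-j+1},\qquad
\alpha\cdot(z-w)\ge0,\qquad
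\sum_ig(z_i)(z_i-w_i)=0,
\label{eq:proj}
\end{equation}
for every nondecreasing vector $\alpha$ and every function $g$. The first implies that $z$ is continuous in time and that $|z_i-x_i|\le\epsilon$.

Let $\psi$ be the $C^1$ function that vanishes outside $[0.1,0.9]$, with $\psi''=-1$ on $(0.3,0.7)$ and $\psi''=1$ on the rest of its support. It satisfies $\psi'^2\le2\psi$. Define
\begin{equation}
Z=200\sum_i\psi(z_i).
\end{equation}
For $\epsilon\le0.05$, each particle in $[1/4,3/4]$ contributes at least $1$ to $Z$, and a particle that has left contributes nothing. The key step is the following statement, for suitably small numerical constants $c_2$ and $\epsilon_0\ge\epsilon$.

\medskip
\noindent(H) \emph{From any state with $Z=n\ge1$, the probability that $Z$ reaches $n/2$ before $2n$, and does so within a time $c_2/\D(n)$, is at most $1/4$.}
\medskip

To prove (H), suppose first that $n\sigma\le\delta$, where $\delta\le0.01$ is a small constant. Let $\chi$ be a convex function with $\chi'(x)=\max\{-0.2,\min\{0.2,x-\frac12\}\}$. Then $\chi_+=\psi+\chi$ is convex as well. Let $k$ be the number of particles with $x_i(0)\le1/2$, and let $J$ be the set of labels with $|i-k|\le4n$. For $i\in J$ put
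\begin{equation}
\tilde x_i=x_i-(i-k)\sigma,\qquad p_i=\chi'(\tilde x_i).
\end{equation}
For labels below $J$ put $p_i=-0.2$, and for labels above $J$ put $p_i=0.2$.

Initially at most $n$ particles lie in $[1/4,3/4]$. So the labels below $J$ start to the left of this region, and those above $J$ start to its right. Until one of them reaches it, $p_i$ is nondecreasing in $i$, and $p_i=p_{i+1}$ whenever $\ell_i$ grows. Between surviving particles of $J$ this is the hard-core condition. For particles that have left, and at the ends of $J$, it follows from $(4n+1)\sigma\le0.05$. During this period It\^o's formula gives
\begin{align}
&\sum_{i\in J}\Big\{\chi(\tilde x_i(s'))-\chi(\tilde x_i(s))-p_i(s)[\tilde x_i(s')-\tilde x_i(s)]\Big\}
+\sum_i[p_{i+1}(s)-p_i(s)][\ell_i(s')-\ell_i(s)]\nonumber\\
&\qquad=\int_s^{s'}[p(r)-p(s)]\cdot d\hat y(r)
+D_t\sum_{i\in J}\int_s^{s'}\chi''(\tilde x_i)\,\mathbf 1_{r<t_i}\,dr .
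\label{eq:breg}
\end{align}
Since $0\le\chi''\le1$, the first sum is at least $\frac12|p(s')-p(s)|^2$. The second sum is nonnegative. Thus $G=p-p(0)$ satisfies Eq.~(\ref{eq:hyp}), with $9n\ge|J|$ in place of $n$. Call $H(t)$ the value of Eq.~(\ref{eq:breg}) for $s=0$, $s'=t$, so that $H\ge|G|^2/2$.

Let $S$ be the first time at which one of the following occurs: $Z$ reaches $n/2$ or $2n$; $200H$ reaches $n/8$; a label outside $J$ reaches $[1/4,3/4]$; the time reaches $c_2/\D(n)$.

The third event cannot be the cause of the stop. Suppose a label above $J$ reaches $3/4$. At least $3n$ labels of $J$ started to the right of $1/2$, and all of them are now in $[0,3/4]$. At most $Z\le2n$ are in $[1/4,3/4]$, so at least $n$ are below $1/4$. Each of these has $|G_i|\ge0.15$, whence $200H>2n$, a contradiction. The other side is symmetric.

By Eq.~(\ref{eq:work}),
\begin{equation}
\av{H(S)}\le Cn(c_2+\epsilon).
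\label{eq:H}
\end{equation}
It remains to relate $Z$ to $H$. The vectors $\alpha_i=\chi_+'(z_i(0))$ and $\gamma=p(0)$ are nondecreasing. Convexity and Eq.~(\ref{eq:proj}) give
\begin{equation}
\sum_i[\chi_+(z_i(t))-\chi_+(z_i(0))]\ge\alpha\cdot[z(t)-z(0)]
\ge\alpha\cdot[w(t)-w(0)]\ge\alpha\cdot\hat M(t).
\label{eq:plus}
\end{equation}
With $\beta_i(x)=\chi(x)-\gamma_ix$, the last property in Eq.~(\ref{eq:proj}) also gives
\begin{equation}
\sum_i\chi(z_i)=\gamma\cdot w+\sum_i[\gamma_i-\chi'(z_i)](z_i-w_i)+\sum_i\beta_i(z_i).
\end{equation}
For $t\le S$ and $i\notin J$ we have $\chi'(z_i)=\gamma_i$, and $\beta_i(z_i)$ is constant. The middle sum is therefore $O(n\epsilon)$. For $i\in J$ we have $\beta_i(z_i)=\beta_i(\tilde x_i)+O(\epsilon+\delta)$. The increment of $\gamma\cdot w$ is $\gamma\cdot\hat M+\sum_i(\gamma_{i+1}-\gamma_i)\ell_i$. Comparing with the left side of Eq.~(\ref{eq:breg}), we see that the increment of $\sum_i\chi(z_i)$ is $\gamma\cdot\hat M+H+O(n\epsilon+n\delta)$. Subtracting it from Eq.~(\ref{eq:plus}),
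\begin{equation}
\frac{Z(S)-n}{200}\ge(\alpha-\gamma)\cdot\hat M(S)-H(S)-Cn(\epsilon+\delta).
\label{eq:Z}
\end{equation}

Outside $J$ we have $\alpha_i-\gamma_i=\psi'(z_i(0))$, so $\psi'^2\le2\psi$ implies $|\alpha-\gamma|^2\le Cn$. The mean square of the martingale term is then at most $CnD_ac_2/\D(n)\le Cc_2n^2$. Take $\delta,c_2,\epsilon_0$ small and apply Markov's inequality to this term and to Eq.~(\ref{eq:H}). With probability at least $3/4$, each of the three terms on the right of Eq.~(\ref{eq:Z}) is smaller than $n/1600$ in modulus. On this event the stop is caused by $Z=2n$ or by the time limit, and $Z(S)>n/2$. This proves (H) for $n\sigma\le\delta$.

If instead $n\sigma>\delta$, then $N\le1+1/\sigma\le2n/\delta$. Stop when $Z$ leaves $(n/2,2n)$ or at time $c_2/\D(n)$. Since $|Z-n|\le40(\sqrt N\,|X|+2N\epsilon)$, Eq.~(\ref{eq:disp}) gives $\av{|Z(S)-n|}\le C(n/\delta)\sqrt{c_2+\epsilon}$. With $\delta$ now fixed, we reduce $c_2$ and $\epsilon_0$ until this is at most $n/8$. Markov's inequality completes the proof of (H).

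We can now add up the halvings. For $j\ge0$, let $e_j$ be the infimum, over the states with $Z=2^j$, of the mean time needed to reach $Z=2^{j-1}$. It is finite by Sec.~\ref{sec:upper} if such states exist. Otherwise, as happens for all large $j$, we set $e_j=\infty$. Put $\tau_j=c_2/\D(2^j)$. By (H), either $Z$ stays in $(2^{j-1},2^{j+1})$ for a time $\tau_j$ with probability at least $1/4$, or it leaves through the top with probability at least $1/2$. In the second case it must then descend two levels. Hence
\begin{equation}
e_j\ge\min\{\tau_j/4,\ (e_j+e_{j+1})/2\},
\end{equation}
and so $e_j\ge\min\{\tau_j/4,e_{j+1}\}$. Since $\tau_j$ increases with $j$, downward induction yields $e_j\ge\tau_j/4$.

The continuous process $Z$ starts at a value of at least $N_c$ and vanishes when the channel is empty. Given the initial state, the mean emptying time is thus at least
\begin{equation}
\sum_{1\le2^j\le N_c}\frac{c_2}{4\D(2^j)}\ge\frac{c_2}4\,\Theta(N_c)\ge\frac{c_2}4\,\frac{N_c}N\,\Theta(N),
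\end{equation}
where both inequalities use that $n\D(n)$ increases. Averaging with Eq.~(\ref{eq:init}) completes the proof of Eq.~(\ref{eq:main}).

\subsection{Emptying regimes and breakdown of the Reflection Principle}

For athermal swimmers Eq.~(\ref{eq:main}) reads, in physical units,
\begin{equation}
T_1(N)\asymp\frac{L^2}{D_a}\left[1+\ln N+\left(\frac{NL_p}{L}\right)^{2/3}\right],
\label{eq:athermal}
\end{equation}
where $\asymp$ means equality up to numerical factors. If $0<D_t\ll D_a$, the same expression holds up to $N\sim(L/L_p)(D_a/D_t)^{3/2}$. Beyond this value $\Theta(N)$ grows logarithmically again, with the larger prefactor $L^2/D_t$.

Let us compare with the time $T_1^{\rm ind}$ predicted by Eq.~(\ref{eq:ind}). A single particle leaves in a mean time of at most $CL^2/D_a$ from every state. By the Markov property $S_1(t)\le2e^{-cD_at/L^2}$, so $T_1^{\rm ind}\le C(1+\ln N)L^2/D_a$. Since $\Theta(N)\ge L^2/\D(N)$,
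\begin{equation}
\frac{T_1}{T_1^{\rm ind}}\ge\frac{c}{1+\ln N}\,
\min\left\{\left(\frac{NL_p}L\right)^{2/3},\frac{D_a}{D_t}\right\},
\end{equation}
which can be arbitrarily large.

The control parameter $NL_p/L$ also explains the crossover line of Ref.~\cite{LBOP}. For particles of radius $R=\sigma/2$, that work uses ${\rm Pe}=v_aR/D_t$ and ${\rm Ro}=R^2D_r/D_t$, and the line is ${\rm Pe}\simeq\sqrt2\,{\rm Ro}$ at large Ro. In these variables $NL_p/L=\varphi\,{\rm Pe}/(2\,{\rm Ro})$, where $\varphi=N\sigma/L$ is the packing fraction. The line therefore marks the onset of screening when $\varphi$ is of order one. In a more dilute file the onset moves to ${\rm Pe}\sim{\rm Ro}/\varphi$.

\subsection{Escape against an external bias}
\label{sec:bias}

We return to $f>0$. Sum Eq.~(\ref{eq:x}) over the particles once the channel is empty. The contact terms cancel, and
\begin{equation}
N-N_l=\sum_ix_i(0)+f\sum_it_i+\sum_iy_i(t_i).
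\end{equation}
Equations~(\ref{eq:M},\ref{eq:init},\ref{eq:res}) then give $\phi_l\ge1-Cf/\D(N)-4\epsilon$.

For a bound in the other direction, look at time $t=1/f$. A particle that eventually leaves upstream has $X_i(t)\le-x_i(0)$. Indeed, either it has already reached $x=0$, or it is still inside and $X_i(t)=x_i(t)-x_i(0)-1$. For any $a>0$, Eqs.~(\ref{eq:init},\ref{eq:disp}) thus imply
\begin{equation}
\av{N_l}\le2N(a+\sigma)+\frac{CN}{a^2}\left[\frac{\D(N)}f+\epsilon\right].
\end{equation}
We choose $a^3=\D(N)/f+\epsilon$ and restore physical units. \emph{For $L_p\le L$, all $N$ and all $F_e>0$,}
\begin{equation}
1-C\frac{W_e}{W_a(N)}-\frac{4L_p}L\ \le\ \phi_l\ \le\
C\left[\frac{W_a(N)}{W_e}+\frac{L_p}L\right]^{1/3}+\frac{4\sigma}L ,
\label{eq:phi}
\end{equation}
\emph{where $W_e=F_eL/2$ and $W_a(N)=\zeta\D(N)$.} We do not claim that the exponent $1/3$ is optimal. The two bounds do, however, fix the position of the crossover. If $L_p/L$ and $\sigma/L$ are below a small numerical constant, every force at which $\phi_l=1/2$ satisfies
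\begin{equation}
F_eL\asymp W_a(N)=k_BT\left[1+\frac{{\rm Pe}^2}{2\,{\rm Ro}}\left(1+\frac{NL_p}L\right)^{-2/3}\right].
\label{eq:Wa}
\end{equation}

For $NL_p\ll L$ this is the energy $\zeta D_a$ used for the data collapse in Ref.~\cite{LBOP}. In a crowded file the energy scale is much smaller. In the window $\zeta\D(N)\ll F_eL\ll\zeta D_a$, with $L_p,\sigma\ll L$, a lone swimmer hardly notices the bias, whereas almost the whole file is swept downstream.

\subsection{Exact asymptotics for many point-like particles}
\label{sec:exact}

When the screening is complete, the prefactors can be found as well. \emph{Let $\sigma=0$ and $D_t>0$, and fix any $v_a$, $D_r>0$, $L$ and $F_e\ge0$. As $N\to\infty$,}
\begin{align}
T_1(N)&=\frac{\ln N}{\lambda}+O(1),&
\lambda&=\frac{D_t}{L^2}\left(\pi^2+\frac{\kappa^2}4\right),
\label{eq:Texact}\\
\phi_l&=\frac2\kappa-\frac2{e^\kappa-1}+O(N^{-1/2}),&
\kappa&=\frac{F_eL}{k_BT}.
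\label{eq:phiexact}
\end{align}
At $\kappa=0$ the second formula is understood by continuity. The leading terms are those of passive particles, and no condition on $L_p/L$ is needed. In this subsection constants may depend on all the parameters except $N$.

Let $\Omega(t)$ be the maximum of $|\sum_{i\in I}u_i(t)|$ over the intervals $I$ of surviving labels. For a smooth function $g$, the contact terms cancel in It\^o's formula because $\sigma=0$:
\begin{equation}
d\sum_ig(x_i)=\sum_{i:\,t_i>t}\Big\{[D_tg''+fg'+\epsilon u_ig'](x_i)\,dt+\sqrt{2D_t}\,g'(x_i)\,dB_i\Big\}.
\label{eq:ito}
\end{equation}
Since the $x_i$ are ordered, summation by parts bounds the total active drift in modulus by $\epsilon(\max|g'|+\int_0^1|g''|)\,\Omega(t)$.

Let $\bar n(t)$ be the mean number of survivors and $t_*=\lambda^{-1}\ln N$. Let $A\ge1$ be the smallest number such that $\bar n(t)\le\mu(t)\equiv ANe^{-\lambda t}$ on $[0,t_*]$. Although the survivors are selected by the dynamics, their active forces still cancel as in a random sum. Appendix~\ref{app:omega} shows that
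\begin{equation}
\av{\Omega(t)}\le C\sqrt{\mu(t)},\qquad t\le t_*,
\label{eq:omega}
\end{equation}
with $C$ independent of $A$.

Take first $g_0(x)=e^{-\kappa x/2}\sin\pi x$, for which $D_tg_0''+fg_0'=-\lambda g_0$, and put $V=\sum_ig_0(x_i)$. Integrate Eq.~(\ref{eq:ito}) with the factor $e^{\lambda t}$. The initial fluctuation contributes at most $Ce^{-\lambda t}\sqrt N$ in mean modulus, and the active drift at most $C\int_0^te^{-\lambda(t-s)}\sqrt{\mu(s)}\,ds$. The noise has variance at most $C\int_0^te^{-2\lambda(t-s)}\mu(s)\,ds$. Together,
\begin{equation}
\av{\left|V(t)-Ne^{-\lambda t}\int_0^1g_0\,dx\right|}\le C\sqrt{\mu(t)},\qquad t\le t_* .
\label{eq:V}
\end{equation}

Take next the solution of $D_tg_1''+fg_1'=-1$ that vanishes at both ends. It satisfies $0\le g_1\le Cg_0$. Since $\bar n$ decreases, Eqs.~(\ref{eq:ito})--(\ref{eq:V}) give, for $1\le t\le t_*$,
\begin{equation}
\bar n(t)\le\int_{t-1}^t\bar n\,ds\le C\av{V(t-1)}+C\sqrt{\mu(t)}\le C(1+\sqrt A)\,Ne^{-\lambda t}.
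\end{equation}
For $t\le1$ the final bound is trivial. Thus $A\le C(1+\sqrt A)$, and $A$ is bounded uniformly in $N$. In particular $\bar n(t_*)\le C$.

An empty channel has $V=0$. By Eq.~(\ref{eq:V}), the probability that it is empty at $t\le t_*$ is at most $Ce^{-\lambda(t_*-t)/2}$. Integration gives $T_1\ge t_*-C$. Conversely, contacts can push the leftmost survivor only to the left. It therefore leaves during any unit time step in which its thermal displacement is below $-(1+\epsilon+f)$, an event of fixed probability $q>0$. Hence $T_1\le t_*+\bar n(t_*)/q\le t_*+C$, which proves Eq.~(\ref{eq:Texact}).

Finally take $g_2(x)=(e^{-\kappa x}-e^{-\kappa})/(1-e^{-\kappa})$, which solves $D_tg_2''+fg_2'=0$ with $g_2(0)=1$ and $g_2(1)=0$. The mean of $\sum_ig_2(x_i(t_*))$ differs from $\av{N_l}$ by at most $\bar n(t_*)$. It differs from $N\int_0^1g_2\,dx$ by at most $C\int_0^{t_*}\sqrt\mu\,dt\le C\sqrt N$. Evaluating the integral of $g_2$ gives Eq.~(\ref{eq:phiexact}).

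\section{Conclusion}

We have shown that the escape of an active Single File is governed by a diffusion coefficient $\D(n)$ which decreases from the active to the thermal value as the channel is filled. It fixes the mean emptying time of a long channel, up to numerical factors, from one particle to close packing. It also sets the external force that the swimmers can withstand. The scales identified in Ref.~\cite{LBOP} are recovered when the persistence length is shorter than the mean spacing. In the opposite case the emptying time acquires an $N^{2/3}$ regime, and the advantage in moving against a bias is progressively lost.

We have not determined the numerical factors in Eq.~(\ref{eq:main}), and our $\epsilon_0$ is small. The bounds are therefore not a quantitative fit to the $N=21$ simulations of Ref.~\cite{LBOP}. The prefactor of the $N^{2/3}$ law and the full shape of $\phi_l$ at intermediate crowding remain open. So does the effect of hydrodynamic or aligning interactions, since our derivations rely on the orientations being independent. When steric forces dominate, Eqs.~(\ref{eq:athermal}) and (\ref{eq:Wa}) could be tested by changing only the number of swimmers loaded in a channel.

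\appendix

\section{Random forces against a vector of bounded variation}
\label{app:bv}

Equation~(\ref{eq:bv}) is a form of the cube-root risk bound of isotonic regression~\cite{MW,Zhang}. We include a proof for completeness. If $n\epsilon\le1$, the supremum is at most $\epsilon^2|\eta|^2\le4n\epsilon^2$, which suffices.

Otherwise set $a=(n\epsilon)^{1/3}$, so that $1\le a^2\le n$. Extend $\eta$ beyond $n$ by independent random signs, and $g$ by zeros. Cut the labels into consecutive blocks, closing a block as soon as the modulus of its $\eta$-sum is at least $a$. Keep the blocks that start in $[1,n]$.

In a block $B$ of length $\nu_B$, all partial sums are at most $a+2\le3a$ in modulus. Let $|g|_B$ and $V_B$ be the Euclidean norm and the variation of $g$ in the block. The last entry of $g$ in $B$ is at most $|g|_B/\sqrt{\nu_B}+V_B$ in modulus. Summation by parts gives $|\sum_Bg_i\eta_i|\le3a(|g|_B/\sqrt{\nu_B}+2V_B)$. Summing over the blocks and using the Cauchy--Schwarz inequality,
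\begin{equation}
\epsilon|g\cdot\eta|-\tfrac14|g|^2\le6\epsilon a\|g\|+9\epsilon^2a^2\sum_B\frac1{\nu_B}.
\label{eq:blocks}
\end{equation}

Conditionally on the earlier blocks, Doob's fourth-moment inequality gives $\mathrm{Prob}(\nu_B\le j)\le Cj^2/a^4$. Hence, still conditionally,
\begin{equation}
\av{\frac1{\nu_B}}=\sum_{j\ge1}\frac{\mathrm{Prob}(\nu_B\le j)}{j(j+1)}\le\frac C{a^2},
\end{equation}
and Jensen's inequality yields $\av{\nu_B\wedge a^2}\ge ca^2$. Whether a block is kept depends only on the earlier ones, and $\sum_B(\nu_B\wedge a^2)\le n+a^2\le2n$. So the mean number of blocks is at most $Cn/a^2$, and $\av{\sum_B1/\nu_B}\le Cn/a^4$. For $\|g\|\le60$, the right side of Eq.~(\ref{eq:blocks}) is thus bounded by a variable of mean at most $C(\epsilon a+\epsilon^2n/a^2)=2Cn\epsilon^2(n\epsilon)^{-2/3}$, as required.

\section{Spread of the free displacements}
\label{app:spread}

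The thermal case of Eq.~(\ref{eq:spread}) is immediate, since $Y$ contains an independent Gaussian term of variance $2D_th$. For the active case let $I=\int_0^hu\,ds$, with a given initial angle. Then
\begin{equation}
I-\av I=-\sqrt2\int_0^h(1-e^{-(h-s)})\sin\theta(s)\,dB'(s),\qquad
\av{\sin^2\theta(s)}\ge\frac{1-e^{-4s}}2 .
\end{equation}
For $h\ge1$, the variance of $I$ is therefore at least $ch$. Its centered fourth moment is at most $Ch^2$.

Let $P$ be the signed sum of $m$ of the independent terms $\epsilon I$ contained in $Y$, and let $P'$ be an independent copy. Then $\av{(P-P')^2}\ge cb^2$ and $\av{(P-P')^4}\le Cb^4$. The Paley--Zygmund inequality gives $\mathrm{Prob}(|P-P'|\ge2cb)\ge2c$ for a suitable $c$. It follows that $\mathrm{Prob}(|P+r|\ge cb)\ge c$ for every real $r$. Conditioning on the independent remainder $Y-P$ proves Eq.~(\ref{eq:spread}).

\section{Net active force on the survivors}
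\label{app:omega}

Consider $n'$ independent centered variables with $|\eta_i|\le2$, and an integer $k\ge1$. Define
\begin{equation}
\Upsilon=\max_{r=0,k,2k,\dots}\ \max_{0\le l\le n'-r}
\left(\Big|\sum_{i=r+1}^{r+l}\eta_i\Big|-\frac l{\sqrt k}\right).
\end{equation}
Hoeffding's bound reads $\av{e^{\omega\eta_i}}\le e^{2\omega^2}$. With $\omega=1/(2\sqrt k)$, it shows that $\exp[\omega(\pm\sum\eta_i-l/\sqrt k)]$ is a supermartingale in $l$. The maximal inequality and a union bound give $\mathrm{Prob}(\Upsilon>y)\le2(1+n'/k)e^{-\omega y}$. Moreover, any interval $I$ is the difference of two intervals starting at the grid point that precedes it. Hence
\begin{equation}
\av\Upsilon\le2\sqrt k\,[1+\ln(2+2n'/k)],\qquad
\Big|\sum_{i\in I}\eta_i\Big|\le2\Upsilon+\frac{|I|+2k}{\sqrt k}\quad\text{for all }I.
\label{eq:grid}
\end{equation}

Fix $t\le t_*$, and put $k=\lceil\mu(t)\rceil$ and $s_j=\max(t-j,0)$. Decompose the orientations as
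\begin{equation}
u(t)=e^{-t}u(0)+\sum_{0\le j<t}e^{-j}\eta^{(j)},\qquad
\eta^{(j)}=u(s_j)-e^{-(s_j-s_{j+1})}u(s_{j+1}).
\end{equation}
Given the history up to $s_{j+1}$, the components of $\eta^{(j)}$ are independent, centered and bounded by $2$. Apply Eq.~(\ref{eq:grid}) to the $n'$ labels surviving at $s_{j+1}$, which include those surviving at $t$. We have $\av{n'}/k\le e^{\lambda(j+1)}$. Also, $|I|$ is at most the number of survivors at $t$, whose mean is at most $k$.

By Jensen's inequality, the $j$th term contributes at most $Ce^{-j}(1+j)\sqrt k$ to $\av{\Omega(t)}$. The same argument, applied to $u(0)$ with $n'=N$, gives $Ce^{-t}(1+t)\sqrt k$. Since $\mu(t)\ge1$, we have $k\le2\mu(t)$, and summing over $j$ proves Eq.~(\ref{eq:omega}).

\begin{thebibliography}{99}
\bibitem{Rodenbeck} C. R\"odenbeck, J. K\"arger, and K. Hahn, Phys. Rev. E {\bf 57}, 4382 (1998).
\bibitem{Ryabov} A. Ryabov and P. Chvosta, J. Chem. Phys. {\bf 136}, 064114 (2012).
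\bibitem{LBOP} E. Locatelli, F. Baldovin, E. Orlandini, and M. Pierno, Phys. Rev. E {\bf 91}, 022109 (2015); arXiv:1404.7727.
\bibitem{PRL} E. Locatelli, M. Pierno, F. Baldovin, E. Orlandini, Y. Tan, and S. Pagliara, Phys. Rev. Lett. {\bf 117}, 038001 (2016).
\bibitem{Malakar} K. Malakar {\it et al.}, J. Stat. Mech. (2018) 043215.
\bibitem{Baouche} Y. Baouche, M. Gu\'eneau, and C. Kurzthaler, arXiv:2603.12080.
\bibitem{LDMS} P. Le Doussal, S. N. Majumdar, and G. Schehr, Phys. Rev. E {\bf 100}, 012113 (2019).
\bibitem{Bao} R. Bao, arXiv:2607.22528.
\bibitem{Dolai} P. Dolai, A. Das, A. Kundu, C. Dasgupta, A. Dhar, and K. V. Kumar, Soft Matter {\bf 16}, 7077 (2020).
\bibitem{SRM} E. Schiltz-Rouse, H. Row, and S. A. Mallory, Phys. Rev. E {\bf 108}, 064601 (2023).
\bibitem{Akintunde} A. Akintunde, P. Bayati, H. Row, and S. A. Mallory, arXiv:2411.08988.
\bibitem{Tanaka} H. Tanaka, Hiroshima Math. J. {\bf 9}, 163 (1979).
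\bibitem{CPY} G. F. Carnevale, Y. Pomeau, and W. R. Young, Phys. Rev. Lett. {\bf 64}, 2913 (1990).
\bibitem{Fily} Y. Fily, Y. Kafri, A. P. Solon, J. Tailleur, and A. Turner, J. Phys. A {\bf 51}, 044003 (2018).
\bibitem{NS} L. Natile and G. Savar\'e, SIAM J. Math. Anal. {\bf 41}, 1340 (2009).
\bibitem{RWD} T. Robertson, F. T. Wright, and R. L. Dykstra, {\it Order Restricted Statistical Inference} (Wiley, 1988), Chap.~1.
\bibitem{MW} M. Meyer and M. Woodroofe, Ann. Statist. {\bf 28}, 1083 (2000).
\bibitem{Zhang} C.-H. Zhang, Ann. Statist. {\bf 30}, 528 (2002).
\end{thebibliography}

\end{document}
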